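\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{open}{Open problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\h}{\mathfrak{h}_{s,p}}

\title[The sharp fractional Hardy inequality by dilations]{The sharp fractional Hardy inequality\\ in convex sets, by dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bianchi, Brasco and Zagati on the sharp Hardy constant of a convex set in Sobolev-Slobodecki\u{\i} spaces, including the fact that the constant is not attained. A function is compared with its dilations: for half-spaces and for $s\,p\ge 1$ the estimate is then the triangle inequality, while for $p=2$ it is the Cauchy-Schwarz inequality. No supersolutions or principal value integrals are used.
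\par
One further calculus lemma extends the argument from $p=2$ to every $p\ge 2$. In this range, it answers the question left open by those authors for $s\,p<1$.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Background}
Let $\Omega\subsetneq\R^N$ be a non-empty open convex set and let $d_\Omega(x)=\mathrm{dist}(x,\partial\Omega)$. For $1<p<\infty$, the classical Hardy inequality reads
\[
\left(\frac{p-1}{p}\right)^p\int_\Omega\frac{|u|^p}{d_\Omega^p}\,dx\le\int_\Omega|\nabla u|^p\,dx,\qquad\mbox{ for every }u\in C^\infty_0(\Omega).
\]
The constant is sharp whatever the convex set, see \cite[Theorem 11]{MMP}. Thus all such sets share the constant of the half-space
\[
\HH^N_+=\{x\in\R^N\,:\,x_N>0\}.
\]
To state the fractional version of the problem, for $0<s<1$ and an open set $E\subseteq\R^N$ put
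\[
[u]^p_{W^{s,p}(E)}=\iint_{E\times E}\frac{|u(x)-u(y)|^p}{|x-y|^{N+s\,p}}\,dx\,dy,
\]
and define
\[
\h(\Omega)=\inf_{u\in C^\infty_0(\Omega)}\left\{[u]^p_{W^{s,p}(\R^N)}\,:\,\int_\Omega\frac{|u|^p}{d_\Omega^{s\,p}}\,dx=1\right\}.
\]
This number is invariant under rigid motions and dilations of $\Omega$. Brasco and Cinti \cite{BC} showed that it is positive for every convex set. Its value for a half-space follows from the work of Bogdan and Dyda \cite{BD} for $p=2$, and of Frank and Seiringer \cite{FS} for general $p$. Loss and Sloane \cite{LS} treated convex sets for $s\,p>1$, with the ``regional'' seminorm $[u]_{W^{s,p}(\Omega)}$. Filippas, Moschini and Tertikas \cite{FMT} treated the full seminorm for $p=2$ and $s\ge1/2$.

\subsection{Goal of the paper}
Bianchi, Brasco and Zagati \cite[Main Theorem]{BBZ} computed $\h(\HH^N_+)$ for all $s$ and $p$, proved that
\begin{equation}
\label{same}
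\h(\Omega)=\h(\HH^N_+)
\end{equation}
for every convex set if $s\,p\ge 1$ or $p=2$, and showed that in these cases the constant is not attained. Their proof builds weak supersolutions of the Euler-Lagrange equation and uses the characterization of $\h$ given in \cite{BBSZ}. For $p=2$, the supersolutions are moved from the half-line to an interval by a fractional Kelvin transform. Non-attainment comes from a minimum principle and from the equality cases in a Picone inequality. The related proofs in \cite{BD,Dy,FS,LS} rest on ground state representations, for which one has to evaluate a nonlocal operator on a power function, in the principal value sense.

Our goal is to prove the whole theorem without the Euler-Lagrange equation, and without importing any known Hardy inequality.

\subsection{Main result}
The constants involved are
\[
\Lambda_{s,p}=2\int_0^1\frac{\big|1-r^{\frac{s\,p-1}{p}}\big|^p}{(1-r)^{1+s\,p}}\,dr+\frac{2}{s\,p},
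\]
and
\[
C_{1,s\,p}=1,\qquad C_{N,s\,p}=\int_{\R^{N-1}}\frac{dz}{(1+|z|^2)^{\frac{N+s\,p}{2}}},\quad\mbox{ for }N\ge2.
\]
In polar coordinates, the last integral becomes the expression used in \cite{BBZ}.

\begin{main}
Let $N\ge1$, $1<p<\infty$, $0<s<1$ and let $\Omega\subsetneq\R^N$ be a non-empty open convex set. Assume that at least one of the following conditions holds:
\begin{enumerate}
\item $\Omega$ is a half-space;
\item $s\,p\ge1$;
\item $p\ge2$.
\end{enumerate}
Then
\[
\h(\Omega)=C_{N,s\,p}\,\Lambda_{s,p}.
\]
Moreover, for every measurable $u:\R^N\to\R$ vanishing outside $\Omega$, we have
\begin{equation}
\label{strict}
[u]^p_{W^{s,p}(\R^N)}>C_{N,s\,p}\,\Lambda_{s,p}\int_\Omega\frac{|u|^p}{d_\Omega^{s\,p}}\,dx,\qquad\mbox{ provided }\ 0<\int_\Omega\frac{|u|^p}{d_\Omega^{s\,p}}\,dx<\infty.
\end{equation}
In particular, the constant is not attained.
\end{main}

Since \eqref{strict} requires no regularity of $u$, it excludes extremals both in the closure of $C^\infty_0(\Omega)$ in $W^{s,p}(\R^N)$ and in the completion of $C^\infty_0(\Omega)$ with respect to the seminorm. Indeed, by the inequality itself and Fatou's Lemma, the latter space embeds in $L^p(\Omega;d_\Omega^{-s\,p}\,dx)$, and its norm is still given by the double integral.

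With $p=2$ in (3), the statement is the theorem of \cite{BBZ}. The case $p>2$, $s\,p<1$ is part of the open problem posed there, and appears to be new. Some restriction is necessary: Bianchi, Stefani and Zagati \cite[Corollary 1.3]{BSZ} showed that \eqref{same} fails for bounded convex sets, when $s$ is close to $1$ and $p$ is sufficiently close to $1$. What remains is the following

\begin{open}
Find the pairs $(s,p)$ with $1<p<2$ and $s\,p<1$ for which \eqref{same} holds for all convex sets.
\end{open}

\subsection{Technical aspects of the proofs}
On the half-line, the seminorm is an integral over $r\in(0,1)$ of the $p-$th power of the distance between $u$ and $u(r\,\cdot)$ in $L^p(t^{-s\,p}\,dt)$. The dilation multiplies the norm by $r^{(s\,p-1)/p}$, so the triangle inequality produces exactly the integrand of $\Lambda_{s,p}$. The same formula gives strictness, sharpness and the case of an interval for $s\,p\ge1$. For an interval and $s\,p<1$, we dilate in the variable $t/(1-t)$ and expand the square. Each estimate is made for a fixed $r$, where there is no singularity to deal with.

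Several ideas are borrowed. Applying Minkowski's inequality to dilations is a classical way to treat Hardy's inequality and homogeneous kernels, cf.\ \cite[Chapter IX]{HLP}. From \cite{LS} we take the reduction to lines, which goes back to Davies \cite{Da} and is also used in \cite{BBZ} for $p=2$. The same paper uses a fractional linear change of variable for $p=2$, and contains the argument of Frank and Seiringer which treats the two halves of an interval separately. For $p=2$, Proposition \ref{prop:small} below is a result of Dyda \cite{Dy}. The upper bound uses product trial functions as in \cite{FS,BBZ} and a blow-up as in \cite{MMP}. Finally, Lemma \ref{lm:two} is in the spirit of the refinements of the triangle inequality by the overlap $\int|f\,g|^{p/2}$, see \cite{CFIL,IM}.

\subsection{Plan of the paper}
Section \ref{sec:2} contains the notation and two elementary lemmas. Section \ref{sec:3} deals with half-lines and intervals. The Main Theorem is deduced in Section \ref{sec:4}.

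\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
Throughout the paper $1<p<\infty$ and $0<s<1$. We abbreviate
\[
\alpha=s\,p,\qquad\beta=\frac{\alpha-1}{p},\qquad D=2\int_0^1\frac{|1-r^\beta|^p}{(1-r)^{1+\alpha}}\,dr,\qquad\mbox{ so that }\quad\Lambda_{s,p}=D+\frac{2}{\alpha}.
\]
The constant $D$ is finite because $0<\alpha<p$. We write $[u]_E$ for $[u]_{W^{s,p}(E)}$, and $\|\cdot\|_{L^p}$ for the unweighted norm on the whole space. Measurable functions are taken to be Borel. The surface measure on $\Sp^{N-1}$ is denoted by $d\theta$; for $N=1$ it is the counting measure on $\{-1,1\}$.

\subsection{The dimensional constant}
The second formula below is well-known, see \cite{LS,BSZ}.

\begin{lm}
\label{lm:C}
For every Borel function $g:\R\to[0,\infty)$ we have
\begin{equation}
\label{C1}
\int_{\R^N}\frac{g(h_N)}{|h|^{N+\alpha}}\,dh=C_{N,\alpha}\int_\R\frac{g(t)}{|t|^{1+\alpha}}\,dt.
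\end{equation}
Moreover, for every unit vector $n$,
\begin{equation}
\label{C2}
\frac12\int_{\Sp^{N-1}}|\langle\theta,n\rangle|^\alpha\,d\theta=C_{N,\alpha}.
\end{equation}
\end{lm}
\begin{proof}
For \eqref{C1}, write $h=(h',h_N)$ and substitute $h'=|h_N|\,z$. Now take for $g$ the characteristic function of $\{|t|>1\}$. The right-hand side of \eqref{C1} is $2\,C_{N,\alpha}/\alpha$, while in polar coordinates the left-hand side is $\alpha^{-1}\int_{\Sp^{N-1}}|\theta_N|^\alpha\,d\theta$. A rotation gives \eqref{C2}.
\end{proof}

\subsection{A pointwise inequality}
For $p=2$, the next lemma is the identity $(a-b)^2=a^2+b^2-2\,a\,b$. Its proof can thus be skipped by a reader interested only in the theorem of \cite{BBZ}.

\begin{lm}
\label{lm:two}
Let $p\ge2$ and $\rho>0$, $\rho\ne1$. There exist $0<\kappa\le1$ and $\nu>0$ such that
\begin{equation}
\label{two}
|a-b|^p\ge\kappa\,(a^p+b^p)-\nu\,(a\,b)^\frac p2,\qquad\mbox{ for every }a,b\ge0,
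\end{equation}
with equality for $(a,b)=(1,\rho)$.
\end{lm}
\begin{proof}
By symmetry, homogeneity and continuity, we may assume $\rho<1$ and $(a,b)=(1,z)$ with $0<z<1$. After division by $z^{p/2}$, the claim is that $Y-\kappa\,X\ge-\nu$ on $(0,1)$, with equality at $\rho$, where
\[
X(z)=z^{-\frac p2}\,(1+z^p),\qquad Y(z)=z^{-\frac p2}\,(1-z)^p.
\]
Differentiation gives $X'<0$ and $Y'=k\,X'$, with
\[
k(z)=\frac{(1-z)^{p-1}\,(1+z)}{1-z^p},\qquad\frac{k'(z)}{k(z)}=\frac{p\,z^{p-1}}{1-z^p}-\frac{p\,z}{1-z^2}-\frac{p-2}{1-z^2}.
\]
Since $p\ge2$, we have $z^{p-1}\le z$ and $z^p\le z^2$. Hence $k$ is non-increasing, and $\kappa:=k(\rho)$ satisfies $0<\kappa\le k(0)=1$. The derivative $(k-\kappa)\,X'$ of $Y-\kappa\,X$ is non-positive on $(0,\rho)$ and non-negative on $(\rho,1)$. So $Y-\kappa\,X$ is minimal at $\rho$, and we call $-\nu$ its minimum. Letting $z\to1$ shows that $\nu\ge2\,\kappa>0$.
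\end{proof}

\section{The sharp inequality in dimension $1$}
\label{sec:3}

If $u$ vanishes outside an interval $(a,b)$, integration over the complement gives
\begin{equation}
\label{ext}
[u]^p_\R=[u]^p_{(a,b)}+\frac2\alpha\int_a^b|u(t)|^p\left(\frac1{(t-a)^\alpha}+\frac1{(b-t)^\alpha}\right)dt,
\end{equation}
where the last fraction is omitted if $b=\infty$. For $0<L\le\infty$ and $0<r<1$, we set
\[
\|u\|_L=\left(\int_0^L\frac{|u(t)|^p}{t^\alpha}\,dt\right)^\frac1p,\qquad\|u\|=\Big(\int_0^\infty\frac{|u(t)|^p}{t^\alpha}\,dt\Big)^\frac1p,\qquad u_r(t)=u(r\,t).
\]
The seminorm $[u]^p_{(0,L)}$ is twice the integral over $\{0<\tau<t<L\}$. The substitution $\tau=r\,t$ yields the two basic formulas
\begin{equation}
\label{dil}
[u]^p_{(0,L)}=2\int_0^1\frac{\|u-u_r\|_L^p}{(1-r)^{1+\alpha}}\,dr\qquad\mbox{ and }\qquad\|u_r\|_L=r^\beta\,\|u\|_{r\,L}.
\end{equation}

\subsection{The half-line}

\begin{prop}
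\label{prop:half}
If $u$ vanishes outside $\HH^1_+$ and $0<\|u\|<\infty$, then
\[
[u]^p_\R>\Lambda_{s,p}\,\|u\|^p.
\]
Moreover, $\h(\HH^1_+)=\Lambda_{s,p}$.
\end{prop}
\begin{proof}
For every $0<r<1$ we have $\|u_r\|=r^\beta\,\|u\|$, and thus
\begin{equation}
\label{triangle}
\|u-u_r\|\ge|1-r^\beta|\,\|u\|.
\end{equation}
Equality is impossible. Indeed, by strict convexity of the norm it would force $u_r=r^\beta\,u$. The second formula in \eqref{dil} would then give $\|u\|_L=\|u\|_{r\,L}=\|u\|_{r^2L}=\dots\to0$ for every finite $L$, that is $u=0$. Inserting \eqref{triangle} in \eqref{dil}, we get $[u]^p_{(0,\infty)}>D\,\|u\|^p$. The first claim follows from \eqref{ext}.

For the sharpness, take $g\in C^\infty_0(\R)$ with $\|g\|_{L^p}=1$ and, for $0<\varepsilon\le1$, consider
\[
u(t)=\varepsilon^\frac1p\,t^\beta\,g(\varepsilon\log t)\in C^\infty_0(\HH^1_+).
\]
In the variable $y=\varepsilon\log t$ we find $\|u\|=1$ and
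\[
\|u-u_r\|=\big\|g-r^\beta g(\cdot+\varepsilon\log r)\big\|_{L^p}\le|1-r^\beta|+\varepsilon\,r^\beta\,|\log r|\,\|g'\|_{L^p}.
\]
The function $r^{\alpha-1}\,|\log r|^p\,(1-r)^{-1-\alpha}$ is integrable on $(0,1)$, since $0<\alpha<p$. By \eqref{ext}, \eqref{dil} and dominated convergence, $[u]^p_\R$ tends to $D+2/\alpha$ as $\varepsilon\to0$.
\end{proof}

\subsection{The interval for $s\,p\ge1$}
From now on, $I=(0,1)$.

\begin{prop}
\label{prop:large}
If $s\,p\ge1$, then \eqref{strict} holds for $\Omega=I$.
\end{prop}
\begin{proof}
Take $L=1/2$. By \eqref{dil} we have $\|u_r\|_L\le r^\beta\,\|u\|_L$, and now $r^\beta\le1$. Hence
\[
\|u-u_r\|_L\ge(1-r^\beta)\,\|u\|_L\ge0,\qquad\mbox{ and so }\qquad[u]^p_{(0,1/2)}\ge D\int_0^\frac12\frac{|u|^p}{d_I^\alpha}\,dt.
\]
By reflection, the same estimate holds on $(1/2,1)$. Adding the two gives $[u]^p_I\ge D\int_I|u|^p\,d_I^{-\alpha}\,dt$. We conclude by \eqref{ext}, because $t^{-\alpha}+(1-t)^{-\alpha}>d_I(t)^{-\alpha}$.
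\end{proof}

\subsection{The interval for $s\,p<1$ and $p\ge2$}

\begin{prop}
\label{prop:small}
Let $s\,p<1$ and $p\ge2$. If $u$ vanishes outside $I$ and $\int_I|u|^p\,d_I^{-\alpha}\,dt<\infty$, then
\begin{equation}
\label{improved}
[u]^p_\R\ge\Lambda_{s,p}\int_0^1\frac{|u(t)|^p}{\big(t\,(1-t)\big)^{\alpha}}\,dt.
\end{equation}
In particular, \eqref{strict} holds for $\Omega=I$.
\end{prop}
\begin{proof}
We have $d_I(t)/2\le t\,(1-t)<d_I(t)$ on $I$. Thus the integral in \eqref{improved} is finite, and the last claim follows from \eqref{improved}. Replacing $u$ by $|u|$ does not increase the seminorm, so we assume $u\ge0$.

\vskip.2cm\noindent
{\it Change of variables.} We parametrize $\{0<\tau<t<1\}$ by $x>0$ and $0<r<1$, setting
\[
t=\frac{x}{1+x},\qquad\tau=\frac{r\,x}{1+r\,x},\qquad\mbox{ so that }\quad t-\tau=\frac{x\,(1-r)}{(1+x)\,(1+r\,x)}.
\]
The Jacobian is $x\,(1+x)^{-2}\,(1+r\,x)^{-2}$. With $v(x)=u(x/(1+x))$, we get
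\begin{equation}
\label{mobius}
[u]^p_I=2\int_0^1\frac{E(r)}{(1-r)^{1+\alpha}}\,dr,\qquad E(r)=\int_0^\infty|v(x)-v(r\,x)|^p\,\big((1+x)\,(1+r\,x)\big)^{\alpha-1}\,\frac{dx}{x^\alpha}.
\end{equation}
We also introduce the function $f(x)=(1+x)^{\alpha-1}\,v(x)^{p/2}$ and the finite measure
\[
d\mu=f(x)^2\,\frac{dx}{x^\alpha}=\frac{u(t)^p}{\big(t\,(1-t)\big)^\alpha}\,dt.
\]

\vskip.2cm\noindent
{\it Estimate for a fixed $r$.} Apply Lemma \ref{lm:two} with $\rho=r^\beta$, $a=v(x)$ and $b=v(r\,x)$. For $p=2$, this means expanding the square, with $\kappa=1$ and $\nu=2$. Against the weight appearing in $E(r)$, the terms $a^p$ and $b^p$ have integrals
\[
\int_I q_1^{\alpha-1}\,d\mu\quad\mbox{ and }\quad\int_I q_2^{\alpha-1}\,d\mu,\qquad\mbox{ where }\quad
\begin{aligned}
q_1&=\frac{1+r\,x}{1+x}=(1-t)+t\,r,\\
q_2&=\frac{r+x}{1+x}=t+(1-t)\,r.
\end{aligned}
\]
For the second one, we replaced $x$ by $x/r$. Both are finite, since $q_1,q_2\ge r$. By the Cauchy-Schwarz inequality, the term $(a\,b)^{p/2}$ has integral
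\[
\int_0^\infty f(x)\,f(r\,x)\,\frac{dx}{x^\alpha}\le r^\frac{\alpha-1}2\,\mu(I).
\]
The equality case in \eqref{two} reads $|1-r^\beta|^p=\kappa\,(1+r^{\alpha-1})-\nu\,r^{(\alpha-1)/2}$. Therefore
\[
E(r)\ge\int_I\Big(\kappa\,(q_1^{\alpha-1}+q_2^{\alpha-1})-\nu\,r^\frac{\alpha-1}2\Big)\,d\mu=\int_I\Big(|1-r^\beta|^p-\kappa\,G(t,r)\Big)\,d\mu,
\]
where
\[
G(t,r)=1+r^{\alpha-1}-q_1^{\alpha-1}-q_2^{\alpha-1}.
\]
The convexity of $q\mapsto q^{\alpha-1}$ gives $G\ge0$. As $\kappa\le1$, we arrive at
\begin{equation}
\label{fixed}
E(r)\ge\int_I\Big(|1-r^\beta|^p-G(t,r)\Big)\,d\mu.
\end{equation}

\vskip.2cm\noindent
{\it Integration in $r$.} If $q$ is an affine function of $r$ with $q(1)=1$, then $q/(1-r)$ has derivative $(1-r)^{-2}$. If $q$ is also positive on $(0,1)$, it follows that
\[
\frac{d}{dr}\,\frac{q^\alpha}{\alpha\,(1-r)^\alpha}=\frac{q^{\alpha-1}}{(1-r)^{1+\alpha}}.
\]
We use this for the four functions $1$, $r$, $q_1$ and $q_2$, and obtain
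\[
\int_0^1\frac{G(t,r)}{(1-r)^{1+\alpha}}\,dr=\left[\frac{1+r^\alpha-q_1^\alpha-q_2^\alpha}{\alpha\,(1-r)^\alpha}\right]_{r=0}^{r\to1}=\frac{t^\alpha+(1-t)^\alpha-1}{\alpha}.
\]
The limit as $r\to1$ is zero, because the numerator is $O(1-r)$ and $\alpha<1$. By \eqref{mobius}, \eqref{fixed} and Tonelli's Theorem,
\[
[u]^p_I\ge\left(D+\frac2\alpha\right)\mu(I)-\frac2\alpha\int_I\big(t^\alpha+(1-t)^\alpha\big)\,d\mu.
\]
The subtracted quantity is exactly the last term of \eqref{ext}. This proves \eqref{improved}.
\end{proof}

\section{Convex sets: proof of the Main Theorem}
\label{sec:4}

Convexity enters through the following observation. Given $x\in\Omega$, let $\overline x\in\partial\Omega$ be a nearest boundary point and put $n=(x-\overline x)/d_\Omega(x)$. Then
\begin{equation}
\label{sandwich}
B_{d_\Omega(x)}(x)\subseteq\Omega\subseteq\big\{y\in\R^N\,:\,\langle y-\overline x,n\rangle>0\big\},
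\end{equation}
where $B_R(x)$ is the open ball of center $x$ and radius $R$. Indeed, a supporting hyperplane of $\Omega$ at $\overline x$ does not meet this ball, so it is tangent to it.

The Main Theorem is the combination of the next two propositions.

\subsection{The lower bound and non-attainment}

\begin{prop}
\label{prop:lower}
Under the assumptions of the Main Theorem, inequality \eqref{strict} holds.
\end{prop}
\begin{proof}
For $x\in\Omega$ and $\theta\in\Sp^{N-1}$, let
\[
d_\theta(x)=\inf\big\{|t|\,:\,x+t\,\theta\notin\Omega\big\}\in(0,\infty].
\]
This is a lower semicontinuous function of $(x,\theta)$. By \eqref{sandwich}, we have
\[
d_\Omega(x)\le d_\theta(x)\le\frac{d_\Omega(x)}{|\langle\theta,n\rangle|}.
\]
Together with \eqref{C2}, this gives
\begin{equation}
\label{average}
\frac{C_{N,\alpha}}{d_\Omega(x)^\alpha}\le\frac12\int_{\Sp^{N-1}}\frac{d\theta}{d_\theta(x)^\alpha}\le\frac12\int_{\Sp^{N-1}}\frac{d\theta}{d_\Omega(x)^\alpha}.
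\end{equation}
Next, in the seminorm write $y=x+\tau\,\theta$ with $\tau\in\R$, and then $x=z+t\,\theta$ with $z\in\theta^\perp$. We get
\begin{equation}
\label{lines}
[u]^p_{\R^N}=\frac12\int_{\Sp^{N-1}}\int_{\theta^\perp}[u_{z,\theta}]^p_\R\,dz\,d\theta,\qquad\mbox{ where }u_{z,\theta}(t)=u(z+t\,\theta).
\end{equation}

Fix a half-space containing $\Omega$ and a direction $\theta$ not parallel to its boundary; almost every $\theta$ is of this kind. Each non-empty set $J_z=\{t\,:\,z+t\,\theta\in\Omega\}$ is then a half-line or a bounded interval, and it is always a half-line in case (1). Its distance function is $t\mapsto d_\theta(z+t\,\theta)$. Since $d_\Omega\le d_\theta<\infty$, the function
\[
W(z)=\int_{J_z}\frac{|u(z+t\,\theta)|^p}{d_\theta(z+t\,\theta)^\alpha}\,dt\qquad\mbox{ satisfies }\qquad0<\int_{\theta^\perp}W\,dz=\int_\Omega\frac{|u|^p}{d_\theta^\alpha}\,dx<\infty.
\]
After an affine change of the variable $t$, one of Propositions \ref{prop:half}, \ref{prop:large} and \ref{prop:small} applies on $J_z$. It gives $[u_{z,\theta}]^p_\R>\Lambda_{s,p}\,W(z)$ whenever $0<W(z)<\infty$. Consequently,
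\[
\int_{\theta^\perp}[u_{z,\theta}]^p_\R\,dz>\Lambda_{s,p}\int_\Omega\frac{|u|^p}{d_\theta^\alpha}\,dx,\qquad\mbox{ for a.\,e. }\theta\in\Sp^{N-1}.
\]
By the second inequality in \eqref{average}, the right-hand side is integrable in $\theta$, so strictness survives the integration. Now \eqref{lines} and the first inequality in \eqref{average} yield \eqref{strict}.
\end{proof}

\subsection{The upper bound}

\begin{prop}
\label{prop:upper}
For every $1<p<\infty$, $0<s<1$ and every non-empty open convex set $\Omega\subsetneq\R^N$,
\[
\h(\Omega)\le\h(\HH^N_+)\le C_{N,\alpha}\,\Lambda_{s,p}.
\]
\end{prop}
\begin{proof}
By \eqref{sandwich}, after a rigid motion we have $B_R(R\,e_N)\subseteq\Omega\subseteq\HH^N_+$ for some $R>0$. The balls $B_{k\,R}(k\,R\,e_N)$ increase to $\HH^N_+$ as $k\to\infty$. Thus any non-zero $u\in C^\infty_0(\HH^N_+)$ belongs to $C^\infty_0(k\,\Omega)$ for $k$ large. As $d_{k\,\Omega}(x)\le x_N$, we get
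\[
\h(\Omega)=\h(k\,\Omega)\le[u]^p_{\R^N}\left(\int_{\HH^N_+}\frac{|u|^p}{x_N^\alpha}\,dx\right)^{-1}.
\]
This proves the first inequality.

For $N=1$, the second one is contained in Proposition \ref{prop:half}. For $N\ge2$, take $\eta\in C^\infty_0(\HH^1_+)$ with $\|\eta\|=1$ and $\chi\in C^\infty_0(\R^{N-1})$ with $\|\chi\|_{L^p}=1$. For $0<\varepsilon\le1$, set
\[
\varphi(x)=\chi(x')\,\eta(x_N),\qquad w_\varepsilon(x)=\varepsilon^\frac{N-1}p\,\varphi(\varepsilon\,x',x_N).
\]
Then $\int_{\HH^N_+}|w_\varepsilon|^p\,x_N^{-\alpha}\,dx=1$, and
\[
\h(\HH^N_+)\le[w_\varepsilon]^p_{\R^N}=\int_{\R^N}\frac{\big\|\varphi\big(\cdot+(\varepsilon\,h',h_N)\big)-\varphi\big\|_{L^p}^p}{|h|^{N+\alpha}}\,dh.
\]
The numerator is at most $\min\{2\,\|\varphi\|_{L^p},\,|h|\,\|\nabla\varphi\|_{L^p}\}^p$, and it tends to $\|\eta(\cdot+h_N)-\eta\|^p_{L^p}$ as $\varepsilon\to0$. By dominated convergence and \eqref{C1}, we get
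\[
\h(\HH^N_+)\le C_{N,\alpha}\,[\eta]^p_\R.
\]
By Proposition \ref{prop:half}, the infimum of $[\eta]^p_\R$ over such $\eta$ is $\Lambda_{s,p}$.
\end{proof}

\end{document}
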